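\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\e}{\epsilon}
\newcommand{\tchi}{\tilde{\chi}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of Sum of Squares Lower Bounds\\ from Pairwise Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Chan and Kothari proved that if a Boolean predicate supports a pairwise independent distribution, then the Sum of Squares hierarchy needs linear degree to beat a random assignment on the associated constraint satisfaction problem. We give a short, self-contained proof of their theorem. The pseudo-expectation is a truncated product, and its positivity follows from one observation: multiplying a function on a closed set of variables by the centered densities of outside clauses raises its lowest Fourier degree. The proof needs no consistent family of local distributions, no conditional independence and no girth assumption.
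\end{abstract}

\section{Introduction}

A predicate $P:\pmo^k\to\{0,1\}$ is \emph{approximation resistant} if no efficient algorithm for \textsc{Max}$P$ guarantees noticeably more than a random assignment does. Call a distribution $\mu$ on $\pmo^k$ \emph{pairwise independent} if its marginal on every set of at most two coordinates is uniform. Assuming the Unique Games Conjecture, Austrin and Mossel~\cite{AM09} showed that $P$ is approximation resistant whenever $P^{-1}(1)$ supports such a distribution. Barak, Chan and Kothari~\cite{BCK15} proved the unconditional counterpart for the Sum of Squares (SOS) hierarchy of degree $\Omega(n)$. Their theorem is also the starting point of recent exponential lower bounds for general semidefinite relaxations~\cite{KL26}.

The hard instance is a random one, and the candidate solution to the relaxation has long been known. The difficulty is to show that this solution is positive semidefinite. In this paper we show it by counting how the degree of a monomial changes when it is multiplied by one variable at a time.

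\subsection{Our results}

\begin{definition}[Pseudo-expectation]
A \emph{degree-$D$ pseudo-expectation} is a linear functional $\pE$ on the real polynomials of degree at most $D$ in $x_1,\dots,x_n$ such that $\pE[1]=1$ and $\pE[p^2]\ge0$ whenever $\deg p\le D/2$. It \emph{satisfies} $\{p=0\}$ if $\pE[pq]=0$ whenever $\deg p+\deg q\le D$.
\end{definition}

A \emph{literal} is one of the functions $\pm x_i$. For a $k$-tuple $C$ of literals, $C(x)\in\pmo^k$ is the tuple of their values at $x$. We prove the main theorem of~\cite{BCK15}.

\begin{theorem}[Main Result]\label{thm:main}
Let $k\in\N$ and $\e>0$. There is $\delta>0$ such that, for all large enough $n$, some set $\I$ of $k$-tuples of literals over $x_1,\dots,x_n$ has both of the following properties.
\begin{enumerate}
\item For each $x\in\pmo^n$, the distribution of $C(x)$ for a uniformly random $C\in\I$ has statistical distance at most $\e$ from uniform.
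\item For each pairwise independent $\mu$ on $\pmo^k$, there is a degree-$\delta n$ pseudo-expectation $\pE$ that satisfies $\{x_j^2=1\}$ for all $j$ and has $\pE[f(C(x))]=\E_{z\sim\mu}[f(z)]$ for all $C\in\I$ and $f:\pmo^k\to\R$.
\end{enumerate}
\end{theorem}

Taking $f=P$ gives the integrality gap.

\begin{corollary}
If $P^{-1}(1)$ supports a pairwise independent distribution, then the \textsc{Max}$P$ instance $\I$ has optimum at most $|P^{-1}(1)|/2^k+\e$, while its degree-$\delta n$ SOS value is $1$.
\end{corollary}

\begin{remark}
For $k\ge3$ we take $\I$ to be $\lceil\e^{-2}\rceil n$ random clauses, with none removed. The constant $\delta$ depends on $k$ and $\e$. The statement in~\cite{BCK15} writes $\delta(k)$, but the constant obtained there also depends on $\e$, and this is unavoidable (Appendix~\ref{app:delta}).
\end{remark}

\subsection{Related works}

Linear SOS degree bounds were first proved for parity constraints by Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}, and then for pairwise independent subgroups by Tulsiani~\cite{Tul09}. For general pairwise independent distributions, Benabbas, Georgiou, Magen and Tulsiani~\cite{BGMT12} constructed a Sherali--Adams solution, that is, a consistent family of distributions on small sets of variables. Barak, Chan and Kothari~\cite{BCK15} proved that this solution is positive semidefinite. Kothari, Mori, O'Donnell and Witmer~\cite{KMOW17} gave a second proof, which covers $t$-wise uniformity, larger alphabets, higher densities and unpruned random instances. Chan, Ng and Peng~\cite{CNP24} simplified that construction in their work on combined hierarchies, and Chan, d'Orsi and Xu~\cite{CDX26} extended the lower bound to CSPs without literals. These later papers prove more than Theorem~\ref{thm:main}. Our contribution is a simpler argument for that theorem.

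The earlier proofs build the SOS solution on top of the local distributions. In~\cite{BCK15}, positivity then requires high girth, closures of two different radii, a formula for the distribution on a union of closed sets, and a specially designed order on monomials. In~\cite{KMOW17}, it requires an induction along the Gram--Schmidt process, which tracks subgraphs that witness nonzero correlations. Here we never construct the local distributions or prove them consistent. Each monomial is handled separately by one projection, and we need no relation between the closures of different sets.

Several ingredients are borrowed. Orthogonalizing each monomial inside a small set around it is the plan of~\cite{BCK15}, and ordering the monomials by degree follows~\cite{KMOW17}. Absorbing poorly expanding clauses into a closure goes back at least to Alekhnovich and Razborov~\cite{AR01}, who also reduce each monomial using only the constraints in its closure, and it is used in~\cite{BGMT12}. Our formula for $\pE$ is an instance of pseudo-calibration~\cite{BHKKMP16}, and Rajendran~\cite{Raj22} showed that pseudo-calibration recovers the solution of~\cite{KMOW17}. The count in Lemma~\ref{lem:growth} is related to the boundary estimate in the global orthogonality lemma of~\cite{BCK15} and to the subgraph accounting of~\cite{KMOW17}. What is new, to our knowledge, is to apply this count to the Fourier expansion of a locally orthogonalized monomial \emph{times the local density}. This gives global orthogonality in one step.

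\section{Overview of our proof}

Write the density of $\mu$ on a clause $C$ as $1+g_C$. Pairwise independence says that every monomial of $g_C$ has degree at least $3$. We define $\pE$ by expanding $\prod_{C\in\I}(1+g_C)$ and keeping the terms that involve few clauses.

To prove positivity we construct an orthogonal basis. Given a monomial $\chi_S$, we choose a small set $F$ of clauses outside of which the instance expands well, even when the variables of $S$ and $F$ are counted as already used. The weight $\rho_F=\prod_{C\in F}(1+g_C)$ is nonnegative, so we may orthogonalize $\chi_S$ against the earlier monomials on these variables with respect to $\rho_F$. Call the result $\tchi_S$. In Fourier terms, orthogonality implies that $\rho_F\tchi_S$ has no monomial of degree below $|S|$.

Now multiply $\rho_F\tchi_S$ by $g_C$ for some clauses $C$ outside $F$. Each clause brings at least $3$ variables. On average at most $5/4$ of them have been seen before, and only those can cancel. So the degree rises by at least $3-2\cdot\frac54=\frac12$ per clause. The resulting terms lie strictly above degree $|S|$, and are orthogonal to every polynomial $q$ of degree at most $|S|$. Hence $\pE[\tchi_Sq]$ equals the true expectation $\E[\rho_F\tchi_Sq]$. This identity gives both the orthogonality of the basis and the inequality $\pE[\tchi_S^2]\ge0$.

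\section{Preliminaries}

If $k\le2$, then $\mu$ is uniform. Theorem~\ref{thm:main} then holds with $\I$ the $2^k$ signings of $(x_1,\dots,x_k)$ and $\pE$ the uniform expectation. From now on $k\ge3$.

The symbol $\E$ without a subscript is the expectation over uniform $x\in\pmo^n$. Every function on $\pmo^n$ has a unique expansion in the orthonormal monomials $\chi_S=\prod_{i\in S}x_i$, and the degree of a function refers to this expansion. The \emph{order} $\ord(f)$ is the \emph{lowest} degree of a monomial occurring in $f$, with $\ord(0)=\infty$. Thus
\[
\E[fq]=0\qquad\text{whenever }\ord(f)>\deg(q).
\]

A \emph{clause} is a $k$-tuple of literals on $k$ distinct variables. We write $V(C)\subseteq[n]$ for the variables of a clause $C$, and $V(G)$ for those of a set $G$ of clauses.

\begin{definition}[Repeats and expansion]
For a set $G$ of clauses and $A\subseteq[n]$, let
\[
\rep(G\mid A)=k|G|-|V(G)\setminus A|,\qquad \rep(G)=\rep(G\mid\emptyset).
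\]
An instance is \emph{$r$-expanding} if $\rep(G)\le\frac98|G|$ for every set $G$ of at most $r$ of its clauses.
\end{definition}

Read the clauses of $G$ in any order, and call an occurrence of a variable a \emph{repeat} if the variable lies in $A$ or in an earlier clause. Then $\rep(G\mid A)$ is the number of repeats.

The next lemma is a standard union bound, proved in Appendix~\ref{app:nice}.

\begin{lemma}\label{lem:nice}
Let $\Delta=\lceil\e^{-2}\rceil$ and $\eta=k^{-1}(4ek2^k\Delta)^{-8}$. With probability $1-o(1)$, a list of $\Delta n$ independent uniformly random clauses has distinct entries, is $\eta n$-expanding, and satisfies part 1 of Theorem~\ref{thm:main}.
\end{lemma}

Fix such an instance $\I$ and put $d=\lfloor\eta n/11\rfloor$, so that $\I$ is $11d$-expanding. We take $n$ large enough that $d\ge k$ and $2d\ge\eta n/6$. All sets of clauses below are subsets of $\I$.

\section{Closures and the pseudo-expectation}

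\subsection{Closures}

\begin{lemma}[Closure]\label{lem:closure}
For every $S\subseteq[n]$ with $|S|\le d$ there is a set $F$ of at most $8d$ clauses such that, with $A=S\cup V(F)$,
\[
\rep(G\mid A)\le\tfrac54|G|\qquad\text{for all }G\subseteq\I\setminus F\text{ with }|G|\le3d.
\]
\end{lemma}

\begin{proof}
Among all sets of at most $11d$ clauses, let $F$ maximize $\Phi(F)=\rep(F\mid S)-\frac54|F|$. By expansion,
\[
0=\Phi(\emptyset)\le\Phi(F)\le|S|+\rep(F)-\tfrac54|F|\le d-\tfrac18|F|,
\]
so $|F|\le8d$. For $G$ as in the statement we have $|F\cup G|\le11d$. Reading $F$ before $G$ therefore gives $\rep(G\mid A)-\frac54|G|=\Phi(F\cup G)-\Phi(F)\le0$.
\end{proof}

\subsection{Degree growth}

Fix a pairwise independent $\mu$. For a clause $C$ and sets $G,F$ of clauses, define
\[
g_C(x)=2^k\mu(C(x))-1,\qquad g_G=\prod_{C\in G}g_C,\qquad \rho_F=\prod_{C\in F}(1+g_C)=\sum_{H\subseteq F}g_H .
\]
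Note that $\rho_F\ge0$. Since $\mu$ is uniform on any two coordinates, $g_C$ is a linear combination of monomials $\chi_U$ with $U\subseteq V(C)$ and $|U|\ge3$. This is our only use of pairwise independence.

\begin{lemma}[Degree growth]\label{lem:growth}
Let $G$ be a set of clauses, let $W\subseteq A\subseteq[n]$, and let $U_C\subseteq V(C)$ for each $C\in G$. Then
\begin{equation}\label{eq:count}
\deg\Big(\chi_W\prod_{C\in G}\chi_{U_C}\Big)\ \ge\ |W|+\sum_{C\in G}|U_C|-2\rep(G\mid A).
\end{equation}
Consequently, if $\varphi$ depends only on the variables in $A$, then
\begin{equation}\label{eq:growth}
\ord(\varphi\, g_G)\ \ge\ \ord(\varphi)+3|G|-2\rep(G\mid A).
\end{equation}
\end{lemma}

\begin{proof}
Start from $\chi_W$ and multiply in the variables of the sets $U_C$ one at a time, clause by clause. Each step changes the degree by $+1$ or $-1$. A step is $-1$ only if its variable is in the current monomial, and hence in $A$ or in an earlier clause. So at most $\rep(G\mid A)$ steps are $-1$, which proves \eqref{eq:count}. For \eqref{eq:growth}, expand $\varphi$ and each $g_C$ into monomials and apply \eqref{eq:count} to every term.
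\end{proof}

Taking $\varphi=1$ and $A=\emptyset$, and using expansion, we get
\begin{equation}\label{eq:order}
\ord(g_G)\ge\tfrac34|G|\qquad\text{whenever }|G|\le11d.
\end{equation}

\subsection{Definition of $\pE$ and its basic properties}

For a polynomial $f$ of degree at most $2d$, define
\begin{equation}\label{eq:def}
\pE[f]=\sum_{G\subseteq\I,\ |G|\le3d}\E[f\,g_G].
\end{equation}
This depends only on the values of $f$ on $\pmo^n$, so $\pE$ satisfies every constraint $\{x_j^2=1\}$. By \eqref{eq:order}, $\E[g_G]=0$ for each nonempty $G$ in the sum, so $\pE[1]=1$.

The cutoff in \eqref{eq:def} has some slack, which lets us factor out the clauses of a closure.

\begin{lemma}[Factoring]\label{lem:factor}
If $|F|\le8d$ and $\deg f\le2d$, then
\[
\pE[f]=\sum_{G\subseteq\I\setminus F,\ |G|\le3d}\E[f\rho_F\,g_G].
\]
\end{lemma}

\begin{proof}
Expanding $\rho_F$ turns the right side into the sum of $\E[fg_H]$ over all $H\subseteq\I$ with $|H\setminus F|\le3d$. This contains every term of \eqref{eq:def}. Each remaining term has $3d<|H|\le11d$, so it vanishes because $\ord(g_H)>2d$ by \eqref{eq:order}.
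\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
For all $C_0\in\I$ and $f:\pmo^k\to\R$, we have $\pE[f(C_0(x))]=\E_{z\sim\mu}[f(z)]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:factor} with $F=\{C_0\}$. The term $G=\emptyset$ equals $\E_{z\sim\mu}[f(z)]$. Suppose the term of some nonempty $G$ is nonzero. Then $g_G$ contains a monomial $\chi_U$ with $U\subseteq V(C_0)$, and $U\ne\emptyset$ by \eqref{eq:order}. So there are sets $U_C\subseteq V(C)$ of size at least $3$ with $\chi_U\prod_{C\in G}\chi_{U_C}=1$.

Apply \eqref{eq:count} to $G\cup\{C_0\}$, with $W=A=\emptyset$ and $U_{C_0}=U$. By expansion, the $|G|+1$ sets $U_C$ have average size at most $9/4$. But if $|G|=1$, the two sets are equal and their average size is at least $3$. If $|G|\ge2$, the average is at least $\frac{3|G|+1}{|G|+1}\ge\frac73>\frac94$. Both cases are contradictions.
\end{proof}

\section{$\pE$ is positive semidefinite}

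Fix any total order $\prec$ on the subsets of $[n]$ of size at most $d$ in which smaller sets come first.

\begin{lemma}[Main Lemma]\label{lem:main}
For every $S$ with $|S|\le d$ there is a function $\tchi_S\in\chi_S+\Span\{\chi_T:T\prec S\}$ such that
\begin{enumerate}
\item $\pE[\tchi_S^2]\ge0$, and
\item $\pE[\tchi_S\chi_T]=0$ for all $T\prec S$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:main}]
By triangularity, the $\tchi_S$ form a basis of the functions of degree at most $d$. If $T\prec S$, then $\tchi_T$ is a combination of monomials that precede $\chi_S$, so $\pE[\tchi_S\tchi_T]=0$. Any $p$ of degree at most $d$ agrees on $\pmo^n$ with some $\sum_Sp_S\tchi_S$, and then
\[
\pE[p^2]=\sum_Sp_S^2\,\pE[\tchi_S^2]\ge0 .
\]
Thus $\pE$ is a pseudo-expectation of degree $2d$. With Lemmas~\ref{lem:nice} and~\ref{lem:complete}, this proves the theorem for $\delta=\eta/6$.
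\end{proof}

It remains to prove Lemma~\ref{lem:main}. Fix $S$, and take $F$ and $A$ from Lemma~\ref{lem:closure}.

\subsection{Local orthogonalization}

Let $L=\Span\{\chi_T:T\prec S,\ T\subseteq A\}$. Since $\rho_F\ge0$, we can project $\sqrt{\rho_F}\,\chi_S$ orthogonally onto the subspace $\sqrt{\rho_F}\,L$, using the usual inner product on functions on $\pmo^n$. Write the projection as $\sqrt{\rho_F}\,h$ with $h\in L$, and set
\[
\tchi_S=\chi_S-h,\qquad \varphi=\rho_F\,\tchi_S .
\]
Then $\varphi$ depends only on the variables in $A$, and
\begin{equation}\label{eq:local}
\E[\varphi\,\chi_T]=0\qquad\text{for all }T\prec S.
\end{equation}
For $T\subseteq A$ this holds by the choice of $h$. For $T\not\subseteq A$ it holds because $\chi_T$ contains a variable on which $\varphi$ does not depend. Every set smaller than $S$ precedes $S$, so \eqref{eq:local} gives $\ord(\varphi)\ge|S|$.

\subsection{Global orthogonality}

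Let $G\subseteq\I\setminus F$ with $1\le|G|\le3d$. By \eqref{eq:growth} and Lemma~\ref{lem:closure},
\[
\ord(\varphi\,g_G)\ \ge\ |S|+3|G|-\tfrac52|G|\ >\ |S| .
\]
Now let $q$ be any function of degree at most $|S|$. When we apply Lemma~\ref{lem:factor} to $\tchi_Sq$, only the term $G=\emptyset$ survives:
\[
\pE[\tchi_S\,q]=\sum_{G\subseteq\I\setminus F,\ |G|\le3d}\E[\varphi\,g_G\,q]=\E[\varphi\,q].
\]
Taking $q=\tchi_S$ gives $\pE[\tchi_S^2]=\E[\rho_F\tchi_S^2]\ge0$. Taking $q=\chi_T$ with $T\prec S$ gives $\pE[\tchi_S\chi_T]=0$ by \eqref{eq:local}. This proves Lemma~\ref{lem:main}.\qed

\begin{remark}
The proof of positivity is unchanged for $t$-wise uniform $\mu$. In that case $\ord(g_C)\ge t+1$, and the constants $\frac98<\frac54$ can be any $\lambda<\lambda'<\frac{t+1}2$. One replaces $3d$ by $2d/(t+1-2\lambda)$, $8d$ by $d/(\lambda'-\lambda)$, and $11d$ by their sum.
\end{remark}

\appendix

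\section{Constructing the instance}\label{app:nice}

We prove Lemma~\ref{lem:nice}. Let $m=\Delta n$. In this appendix, a set of clauses means a set of positions in the random list.

\subsection{Expansion}

Fix a set $G$ of $s$ clauses with $1\le s\le\eta n$, and reveal its $ks$ variable occurrences one at a time. If $j$ variables of the current clause are known, the next one is uniform among the other $n-j$ variables. So, conditioned on the past, it is a repeat with probability at most $(ks-j)/(n-j)\le ks/n\le1$. A union bound over the positions of the repeats gives
\[
\Pr\big[\rep(G)>\tfrac98s\big]\le2^{ks}(ks/n)^{9s/8}.
\]
There are $\binom ms\le(e\Delta n/s)^s$ choices of $G$. Hence expansion fails at size $s$ with probability at most
\[
\Big(ek2^k\Delta\,(ks/n)^{1/8}\Big)^s\le4^{-s},
\]
by the choice of $\eta$. For each fixed $s$ the left side tends to $0$ as $n\to\infty$, so the sum over $s$ is $o(1)$ by dominated convergence. Expansion also makes the clauses distinct, since two equal clauses would have $k>2\cdot\frac98$ repeats.

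\subsection{Soundness}

Fix $x\in\pmo^n$ and $B\subseteq\pmo^k$. Because the signs of the literals are random, the $m$ strings $C(x)$ are independent and uniform. By Hoeffding's inequality, the fraction of them in $B$ exceeds $|B|/2^k+\e$ with probability at most $\exp(-2\e^2m)\le\exp(-2n)$. A union bound over $x$ and $B$ shows that part 1 of Theorem~\ref{thm:main} fails with probability at most $2^{n+2^k}\exp(-2n)=o(1)$.\qed

\section{The dependence of $\delta$ on $\e$}\label{app:delta}

This appendix is not used in the proof. Let $k=3$, let $\mu$ be uniform on $\{z:z_1z_2z_3=1\}$, and let $\I$ and $\pE$ be any objects satisfying Theorem~\ref{thm:main} with $\delta\le1$. Each tuple in $\I$ has three distinct variables, since the product of any two of its literals has pseudo-expectation $0$.

Choose a random set $R$ of $\lfloor\delta n/2\rfloor$ variables. The indicator of an assignment to $R$ has degree $|R|$ and equals its own square on $\pmo^n$, so $\pE$ induces a true distribution on $\pmo^R$. Sample the variables in $R$ from this distribution and the others uniformly. The literals of a clause inside $R$ always have product $1$, and those of any other clause have product $1$ with probability $1/2$. So some assignment gives product $1$ on at least a $\frac12+\frac12(\delta/2)^3-o(1)$ fraction of the clauses. Part 1 of the theorem then forces $\delta^3\le16\e$.

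\end{document}
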